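# Estimating Known Propensity Scores in RCTs When the Number of Covariates Is Large

Claude

*Autonomous unpublished manuscript*

**Abstract**

Inverse probability weighting (IPW) with a fitted logit propensity score is a common way to adjust for baseline covariates in randomized controlled trials (RCTs). With a fixed number of covariates, the fitted weights are asymptotically never less precise than the known randomization weights. This article determines when that guarantee survives if the number of covariates, $d$, grows with the sample size, $n$. We assume normal covariates with unknown covariance and allow arbitrary outcomes that depend on finitely many linear indices. The guarantee holds whenever $d/n\to0$ and fails for every positive limit of $d/n$. For every positive limit below the threshold for existence of the logit estimate, we prove asymptotic normality and obtain a necessary and sufficient condition for a precision gain. Near the threshold, the fitted weights lose for every outcome, even one that the covariates predict perfectly. We also give consistent standard errors.

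## 1. Introduction

In RCTs, the probability of assignment to treatment is set by the study team. It can still help to estimate this probability from baseline covariates, because weighting by the fitted values corrects chance imbalances between the research groups. With a fixed number of covariates, estimating the weights cannot increase the asymptotic variance, and it typically lowers it [1-4]. This *propensity score paradox* is the basis for using IPW as a covariate adjustment method in trials [5-7].

Many trials have a number of covariates that is not small relative to the number of randomized units. A study of 60 clinics that adjusts for 12 clinic characteristics has $d/n=0.2$. In such settings, logit estimates do not follow classical theory [8-10]. Further, each fitted weight depends on all assignments and covariates in the sample, and this dependence is the source of the classical gain. Su et al. [11] ask when the estimated propensity score is better if $d$ is large. Their results require $d$ to be of much smaller order than $n$.

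This article answers the question for RCTs with normal covariates. Let $p$ be the treatment assignment rate, $q=1-p$, and $\kappa=\lim d/n$. Let $\kappa_p$ be the threshold for existence of the logit estimate, which equals $1/2$ for equal allocation. Table 1 summarizes the findings.

**Table 1. Fitted weights compared to known weights**

| Number of covariates | Performance of the fitted weights | Location |
|---|---|---|
| $\kappa=0$ | Never worse | Result 1 |
| $0<\kappa<\kappa_p$ | Better if and only if (8) holds, and strictly worse for weakly predictive covariates | Results 2 and 3 |
| $\kappa$ just below $\kappa_p$ | Worse for all outcomes, by a factor that diverges as $\kappa\uparrow\kappa_p$ | Result 3 |
| $\kappa>\kappa_p$ | Not defined | [10] |

Section 2 reviews earlier work. Sections 3 and 4 set out the assumptions and estimators. Section 5 presents the asymptotic results, and Section 6 concludes. Proofs are in the appendices.

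## 2. Related Literature

Rosenbaum [1], Robins et al. [2], and Hirano et al. [3] show that estimated propensity scores can outperform true ones, and Henmi and Eguchi [4] explain this by a projection argument. Shen et al. [5] and Williamson et al. [6] apply the idea to RCTs, and Zeng et al. [7] extend it to overlap weights. These studies hold the number of baseline variables fixed.

The closest work is Su et al. [11]. They study IPW with a logit model fitted to the same sample, allowing confounding and nonnormal covariates. Up to logarithmic factors, their normal approximation requires $n\gg d^2$, or $n\gg d^{3/2}$ after a bias correction. Our model is narrower, but we cover every limit of $d/n$ below $\kappa_p$, with no correction.

For $d$ proportional to $n$, Yadlowsky [12] documents excess variance in treatment effect estimators. Jiang et al. [13] prove a central limit theorem for cross-fitted augmented IPW, and Celentano and Wainwright [14] develop debiased estimators. We are not aware of a limit distribution in this regime for ordinary IPW with weights fitted to the analysis sample. A parallel literature studies regression adjustment with many covariates [15-17].

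Our proofs use several existing ideas. The limit of the logit fit is the version with an intercept of the theory in [8,9]. We derive it by Gaussian comparison [18,19], as in [20]. We solve its defining equations through a convex problem in $L^2$, as in [21]. Our conditional distribution for the covariates is a Kac-Rice type calculation, related to those in [22,23]. The new step is to use this distribution to obtain the $n^{-1/2}$ fluctuations of the weighted outcome means.

## 3. Notation and Assumptions

Consider $n$ randomized units, which may be individuals or clusters analyzed at the cluster level. Unit $i$ has covariates $X_i\in\mathbb R^d$, assignment $T_i\in\{0,1\}$, potential outcomes $Y_i(1)$ and $Y_i(0)$, and observed outcome $Y_i=Y_i(T_i)$. Let $S_i=2T_i-1$, and let $n_t$ be the size of group $t$.

*(A1): Randomization.* The assignment vector is independent of all covariates and errors, and $n_1/n\xrightarrow{p}p\in(0,1)$.

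This covers Bernoulli and complete randomization. We also write $p_1=p$ and $p_0=q$.

*(A2): Normal covariates.* The $X_i$ are iid $N(\mu,\Sigma)$, where $\mu$ and the nonsingular matrix $\Sigma$ are unknown and may change with $n$.

*(A3): Index structure.* For a fixed $k$ with $1\le k\le d$, and a $d\times k$ matrix $\Theta$ with orthonormal columns,
$$Y_i(t)=f_t(U_i,\varepsilon_i),\qquad U_i=\Theta^\top\Sigma^{-1/2}(X_i-\mu).$$
The errors $\varepsilon_i$ are iid and independent of the covariates. Their distribution and the functions $f_t$ do not depend on $n$, and $E[Y_i(t)^2]<\infty$.

The indices may involve all $d$ covariates. The functions $f_t$ need not be smooth, so (A3) allows binary outcomes, heteroskedasticity, and heterogeneous effects. Define
$$\sigma_t^2=\operatorname{Var}(Y_i(t)),\qquad \theta_t=E[U_iY_i(t)].$$
Then $\|\theta_t\|^2\le\sigma_t^2$ is the variance explained by the best linear predictor. We assume $\sigma_1^2+\sigma_0^2>0$.

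## 4. Estimand and Estimators

The estimand is $\tau=E[Y_i(1)-Y_i(0)]$. Let
$$\ell(m)=\log(1+e^{-m}),\qquad \rho(m)=-\ell'(m)=1/(1+e^m).$$
The logit maximum likelihood estimator (MLE), $(\hat a,\hat\beta)$, minimizes $\sum_i\ell(S_i(a'+X_i^\top\beta))$ over $(a',\beta)$. Put $\hat\eta_i=\hat a+X_i^\top\hat\beta$ and $m_i=S_i\hat\eta_i$.

For a weight function $w$, define
$$\hat\tau_w=\frac1n\sum_{i=1}^n(\psi_{1i}-\psi_{0i})Y_i,\qquad
\psi_{ti}=\frac{1\{T_i=t\}\,w(m_i)}{n^{-1}\sum_j1\{T_j=t\}\,w(m_j)}.\tag{1}$$
The usual normalized IPW estimator, $\hat\tau_{IPW}$, has $w(m)=1+e^{-m}$. This is the inverse of the fitted probability of the assignment received. We allow any positive continuous $w$ bounded by a multiple of $1+e^{-m}$. The estimator may be defined arbitrarily when the MLE does not exist.

Known weights give the difference in means, which corresponds to $w=1$. Its asymptotic variance is
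$$V_0=\sigma_1^2/p+\sigma_0^2/q.\tag{2}$$

## 5. Asymptotic Results for the IPW Estimators

### 5.1. The Case $d/n\to0$

Appendix A (Result 1) shows that the classical limit holds whenever $d/n\to0$:
$$\sqrt n(\hat\tau_{IPW}-\tau)\xrightarrow{d}N\!\left(0,\;V_0-\frac{\|q\theta_1+p\theta_0\|^2}{pq}\right).\tag{3}$$

### 5.2. The Case $d/n\to\kappa>0$

Let $S=2T-1$ with $T\sim\text{Bernoulli}(p)$, and let $Z$ be an independent standard normal variable. Write $x_-=\max(-x,0)$ and $x_+=\max(x,0)$, and set
$$\kappa_p=\min_{t\in\mathbb R}E[(Z+St)_-^2]\le1/2.$$
Under Bernoulli assignment, the MLE fails to exist with probability tending to one if $\kappa>\kappa_p$ [10].

For $0<\kappa<\kappa_p$, define a random variable $M$ by
$$M=Sa+\nu Z+\lambda\rho_*,\qquad \rho_*=\rho(M).\tag{4}$$
This determines $M$ because $m-\lambda\rho(m)$ is increasing. The constants $a\in\mathbb R$, $\nu>0$, and $\lambda>0$ are the unique solution (Appendix B) of
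$$E[S\rho_*]=0,\qquad \lambda^2E[\rho_*^2]=\kappa\nu^2,\qquad \lambda E[Z\rho_*]=-\kappa\nu.\tag{5}$$
These equations imply $E[M\rho_*]=0$.

Let $\Psi_t=1\{T=t\}w(M)/E[1\{T=t\}w(M)]$, and define
$$A_t=E[\Psi_t^2],\qquad
\alpha_t=\frac{E[\Psi_t\rho_*]}{\sqrt{E[\rho_*^2]}},\qquad
\gamma_t=\frac{E[\Psi_t(M-Sa)]}{\nu\sqrt\kappa}=\alpha_t+\frac{E[\Psi_tZ]}{\sqrt\kappa}.\tag{6}$$
These constants depend only on $\kappa$, $p$, and $w$. Put $\theta_\alpha=\alpha_1\theta_1+\alpha_0\theta_0$ and $\theta_\gamma=\gamma_1\theta_1+\gamma_0\theta_0$. Our main result (Appendix C, Result 2) is
$$\sqrt n(\hat\tau_w-\tau)\xrightarrow{d}N(0,V),\qquad
V=A_1\sigma_1^2+A_0\sigma_0^2-\|\theta_\alpha\|^2+\|\theta_\gamma\|^2.\tag{7}$$

The first two terms are the variance that would apply if the weights were independent of the outcomes. The third is the gain from the logit score equations. The fourth comes from the imbalance that remains in the direction of $\hat\beta$, and it has no counterpart in (3).

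### 5.3. Comparing Fitted and Known Weights

By (2) and (7), the fitted weights are strictly more precise **if and only if**
$$\|\theta_\alpha\|^2-\|\theta_\gamma\|^2>(A_1-1/p)\sigma_1^2+(A_0-1/q)\sigma_0^2.\tag{8}$$

The condition simplifies for a constant treatment effect. Let $R^2=\|\theta_0\|^2/\sigma_0^2$. Then
$$V/V_0=A(1-R^2)+BR^2,\tag{9}$$
where
$$A=pq(A_1+A_0),\qquad B=A-pq\{(\alpha_1+\alpha_0)^2-(\gamma_1+\gamma_0)^2\}.$$

Appendix D (Result 3) establishes three properties of $\hat\tau_{IPW}$.

(i) For every $\kappa\in(0,\kappa_p)$, we have $A_t>1/p_t$, so $A>1$. With a constant effect, the fitted weights therefore gain exactly when $B<1$ and $R^2>(A-1)/(A-B)$.

(ii) As $\kappa\downarrow0$, $V$ tends to the variance in (3), and the break-even value of $R^2$ satisfies
$$\frac{A-1}{A-B}\sim\kappa\,\frac{p^3+q^3}{pq}.\tag{10}$$

(iii) As $\kappa\uparrow\kappa_p$, $V/V_0\to\infty$ uniformly over all outcome distributions.

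The multiplier of $\kappa$ in (10) is 1 for equal allocation, 1.5 for 2:1 allocation, and 3.25 for 4:1 allocation. Property (iii) includes outcomes that are exactly linear in the covariates.

### 5.4. Other Weights

Overlap weights [7] use $w=\rho$. By (5), $\Psi_1+\Psi_0=2\rho_*/E[\rho_*]$. It follows that $(\alpha_1+\alpha_0)^2=A_1+A_0$ and $\gamma_1+\gamma_0=0$. Thus (9) holds with $B=0$ and $A=4pq\,E[\rho_*^2]/(E[\rho_*])^2$. For equal allocation, (D.1) shows that this $A$ tends to $\pi$ as $\kappa\uparrow1/2$. Overlap weights therefore avoid the divergence in (iii).

The IPW weights can also be damped, using $w(m)=1+se^{-m}$. At $s=0$, each $A_t$ has zero derivative and $\gamma_t=\alpha_t>0$. The derivative of $\gamma_t-\alpha_t$ is $E[e^{-M}Z\mid T=t]/\sqrt\kappa$, which is negative because $M$ increases with $Z$. Hence, with a constant effect and $R^2>0$, every sufficiently small $s>0$ improves on the known weights.

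### 5.5. Standard Error Estimation

The variance in (7) can be estimated without solving (5) or estimating $\Sigma$. Let $\rho_i=\rho(m_i)$. Let $\bar\eta$ and $s_\eta$ be the sample mean and standard deviation of the $\hat\eta_i$. With bars denoting full-sample means, set
$$\hat A_t=\overline{\psi_t^2},\qquad
\hat\alpha_t=\frac{\overline{\psi_t\rho}}{(\overline{\rho^2})^{1/2}},\qquad
\hat\gamma_t=\sqrt{\frac{n-d}{d}}\;\frac{\overline{\psi_tS(\hat\eta-\bar\eta)}}{s_\eta}.$$
Let $\bar Y_t$ and $\hat\sigma_t^2$ be the outcome mean and variance in group $t$. Let $y_t$ have entries $(n/n_t)1\{T_i=t\}(Y_i-\bar Y_t)$, and let $H$ be the projection matrix onto the intercept and covariates. Define
$$\hat V=\sum_t\hat A_t\hat\sigma_t^2-\sum_{t,t'}(\hat\alpha_t\hat\alpha_{t'}-\hat\gamma_t\hat\gamma_{t'})\,
\frac{y_t^\top\{H-(d/n)I\}y_{t'}}{n-d}.\tag{11}$$
Appendix D (Result 4) shows that $\hat V\xrightarrow{p}V$. Normal confidence intervals based on $\hat V/n$ are therefore asymptotically valid if $V>0$.

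## 6. Conclusions

Under (A1)-(A3), estimating a known propensity score is guaranteed not to reduce asymptotic precision when $d/n\to0$, and for no positive limit of $d/n$. For positive limits, (8) determines which estimator is better. Ordinary IPW loses for every outcome before the logit MLE ceases to exist.

The proofs use normality of the covariates and the fixed number of outcome indices. They do not cover general covariate distributions or confounded assignment, which remain topics for further work.

## Appendix A. Proof for the Case $d/n\to0$

We use the following conventions in all proofs.

- Fitted logits are invariant to nonsingular affine changes of the covariates. We may therefore take the $n\times d$ matrix $X$ to have iid standard normal entries. Then $U=X\Theta$.
- By conditioning and passing to subsequences, we treat the assignments as fixed, with $n_1/n\to p$.
- We write $\langle x,y\rangle_n=x^\top y/n$ and $|x|_n=\|x\|/\sqrt n$. The $L^2$ norm of a random variable is $\|\cdot\|_2$.
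- "Whp" means with probability tending to one. The letters $c$ and $C$ denote positive constants.

Let $L_n(m)=n^{-1}\sum_i\ell(m_i)$, $c_i=\psi_{1i}-\psi_{0i}$, and $\bar f_t=f_t-E[Y_i(t)]$. Because the weights are normalized,
$$\sqrt n(\hat\tau_w-\tau)=n^{-1/2}\sum_ic_iF_i,\qquad F_i=\bar f_{T_i}(U_i,\varepsilon_i).\tag{A.1}$$

**Lemma 1.** Suppose $d+2\le n$. Let the $m_i$ come from the logit fit constrained to $|a'|\le C$ and $\|\beta\|\le C$. Then $n^{-1}\sum_ie^{-sm_i}=O_p(1)$ for each fixed $s>0$.

**Proof.** Let $m_i^-$ be the value of $S_i(a'+X_i^\top\beta)$ at the constrained fit that omits unit $i$. Adding the optimality inequalities for the two fits gives $\ell(m_i)\le\ell(m_i^-)$, so $m_i\ge m_i^-$. The fit that omits unit $i$ is independent of $X_i$. Hence $E[e^{-sm_i}]\le\exp(sC+s^2C^2/2)$. ∎

**Result 1.** Under (A1)-(A3), if $d/n\to0$, then the MLE exists whp and (3) holds.

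**Proof.** Rotate the covariates so that $X=[U,X']$. Use tildes for the logit fit on $[1,X']$, which is independent of $(U,\varepsilon)$.

By symmetrization and contraction, the empirical loss differs from its expectation by $O_p(\sqrt{(d+1)/n})$, uniformly over bounded parameters. The expectation converges uniformly to $E[\ell(Sa'+\|\beta\|Z)]$. This limit is uniquely minimized at $a'=\log(p/q)$ and $\beta=0$. By convexity, the fit exists whp and converges to this point in Euclidean norm. With Lemma 1 and $\tilde r_i=S_i\rho(\tilde m_i)$, we obtain
$$\frac1n\sum_i\Big(e^{-\tilde m_i}-\frac{1-p_{T_i}}{p_{T_i}}\Big)^2\xrightarrow{p}0,\qquad |\tilde r-(T-p)|_n\xrightarrow{p}0.\tag{A.2}$$

Let $\Delta$ lie in the column space of $[1,X]$. Gaussian singular value bounds and a union bound over subsets show that, for each fixed $\delta\in(0,1)$, whp
$$\sum_{i\in I}\Delta_i^2\le C\delta\log(e/\delta)\|\Delta\|^2\quad\text{for all such }\Delta\text{ and all }|I|\le\delta n.$$
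In particular, $\max_i|\Delta_i|=o_p(1)\|\Delta\|$ uniformly. Also, $\ell''(\tilde m_i)$ is within $o_p(1)$ of $pq$ outside a set of $o_p(n)$ indices. A Taylor expansion therefore gives, uniformly for bounded $\|\Delta\|$,
$$\sum_i\{\ell(\tilde m_i+S_i\Delta_i)-\ell(\tilde m_i)\}=-\tilde r^\top\Delta+\tfrac12pq\|\Delta\|^2+o_p(1).$$

Let $H_0$ project onto $[1,X']$, and put $U_\perp=(I-H_0)U$. Since $H_0\tilde r=0$,
$$H\tilde r=U_\perp(U_\perp^\top U_\perp)^{-1}U^\top\tilde r.$$
Independence gives $\|H_0U\|=o_p(\sqrt n)$ and $U^\top\tilde r=U^\top(T-p)+o_p(\sqrt n)$. By convexity, the full MLE exists whp, and $\Delta=\hat\eta-\tilde\eta$ satisfies
$$\big\|\Delta-UU^\top(T-p)/(npq)\big\|\xrightarrow{p}0.\tag{A.3}$$

The denominators in (1) tend to one. Uniformly in $i$,
$$S_iw(m_i)=S_iw(\tilde m_i)-\Delta_ie^{-\tilde m_i}\{1+o_p(1)\}.$$
In (A.1), we may replace $w(\tilde m_i)$ by $1/p_{T_i}$, because the conditional variance of the error vanishes by (A.2). In the second term, we may replace $e^{-\tilde m_i}$ by $(1-p_{T_i})/p_{T_i}$, using (A.2), independence, and the Cauchy-Schwarz inequality. Then (A.3) and the law of large numbers reduce (A.1) to
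$$n^{-1/2}\sum_i\Big\{\frac{S_iF_i}{p_{T_i}}-\frac{T_i-p}{pq}(q\theta_1+p\theta_0)^\top U_i\Big\}+o_p(1).$$
The central limit theorem gives (3). ∎

## Appendix B. The Logit Fit When $d/n\to\kappa$

From here on, $0<\kappa<\kappa_p$. Let $t_0$ attain the minimum defining $\kappa_p$, and put $v_0=(Z+St_0)_-$. The first-order condition for $t_0$ gives
$$E[Sv_0]=0,\qquad E[Zv_0]=-\|v_0\|_2^2=-\kappa_p.$$

**Lemma 2.** Equations (4)-(5) have a solution with
$$\min(p,q)|a|\le\log2+2\nu.\tag{B.1}$$
Further, $\nu$ is bounded over $0<\kappa\le\kappa_p/2$.

**Proof.** Minimize $E[\ell(N)]$ over triples $(N,a',\nu')$, where $N$ is a square integrable function of $(S,Z)$ and
$$\|N-Sa'-\nu'Z\|_2\le\nu'\sqrt\kappa.$$
The feasible set is a closed convex cone, so we may restrict to $E[\ell(N)]\le\log2$. This implies $E[N_-]\le\log2$.

Truncating $v_0$ and rescaling it in one group gives a bounded $v_1\ge0$ with $E[Sv_1]=0$ and $E[Zv_1]+\sqrt\kappa\|v_1\|_2\le-c$. For feasible triples,
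$$-\|v_1\|_\infty\log2\le E[v_1N]\le-c\nu'.$$
This bounds $\nu'$, and one choice of $v_1$ serves for all $\kappa\le\kappa_p/2$. Also,
$$\min(p,q)|a'|\le E[(Sa')_-]\le\log2+2\nu'.$$
The restricted set is thus bounded, closed, and convex. A minimizer $(M,a,\nu)$ exists by weak compactness.

Put $\rho_*=\rho(M)$. Shifting $M$ by multiples of $S$ gives $E[S\rho_*]=0$, and scaling the triple gives $E[M\rho_*]=0$.

If $\nu=0$, then $M=Sa$. The feasible direction $Z+\sqrt\kappa\rho_*/\|\rho_*\|_2$ would then have derivative $-\sqrt\kappa\|\rho_*\|_2<0$. Thus $\nu>0$.

For fixed $(a,\nu)$, we are minimizing over a ball, and the gradient $-\rho_*$ is nonzero. Hence (4) holds with $\lambda\|\rho_*\|_2=\nu\sqrt\kappa$. Substituting (4) into $E[M\rho_*]=0$ gives the last equation in (5). ∎

**Lemma 3.** Take any solution of (4)-(5). The MLE exists whp, $\hat a\xrightarrow{p}a$, and $\hat\nu=\|\hat\beta\|\xrightarrow{p}\nu$. Further,
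$$n^{-1}\sum_i\phi(S_i,m_i)\xrightarrow{p}E[\phi(S,M)]$$
for continuous $\phi$ with $|\phi(s,m)|\le C(1+m^2+e^{-Cm})$. In particular, the solution is unique.

**Proof.** We use the convex Gaussian min-max theorem [18,19], in the following form. Let $G$, $g$, and $h$ have iid standard normal entries. Let $z=(\beta,z')$ and $y$ range over compact sets, and let $J$ be continuous. Put
$$\Phi=\min_z\max_y\{y^\top G\beta+J(z,y)\},\qquad
\Phi'=\min_z\max_y\{\|\beta\|g^\top y+\|y\|h^\top\beta+J(z,y)\}.$$
Then $\Pr(\Phi\le x)\le2\Pr(\Phi'\le x)$. If the sets are convex and $J$ is convex-concave, then also $\Pr(\Phi\ge x)\le2\Pr(\Phi'\ge x)$.

Let $G$ have rows $S_iX_i^\top$. Fix $C>|a|+\nu+1$, and let $\mathcal K$ be the set where $|a'|\le C$, $\|\beta\|\le C$, and $|m|_n\le3C$. Write $\nu'=\|\beta\|$. Up to sign changes of the Gaussian variables, the theorem compares the minima of
$$P=L_n(m)+2|m-Sa'-G\beta|_n$$
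and
$$P'=L_n(m)+2\big(|e|_n-h^\top\beta/\sqrt n\big)_+,\qquad e=m-Sa'-\nu'g.$$
The function $L_n$ is 1-Lipschitz in $|\cdot|_n$, and $\|G\|\le2\sqrt n$ whp. Thus whp the minimizer of $P$ on $\mathcal K$ has $m=Sa'+G\beta$ and is the constrained logit fit.

Let $m_i^*$ solve (4) with $(S_i,g_i)$ in place of $(S,Z)$. Put $\rho_i^*=\rho(m_i^*)$ and $L^*=E[\ell(M)]$. Evaluating $P'$ at $(a,\nu h/\|h\|,m^*)$ gives $\min_{\mathcal K}P'\le L^*+o_p(1)$. The same bound follows for $P$.

For a lower bound, use $L_n(m)\ge L_n(m^*)-\langle\rho^*,m-m^*\rangle_n$. By (5), the inner products of $\rho^*$ with $m^*$, $S$, and $g$ tend to $0$, $0$, and $-\sqrt\kappa\|\rho_*\|_2$. Since $\|\rho_*\|_2\le1$, it follows that, uniformly on $\mathcal K$,
$$P'\ge L^*+\big\{|\rho^*|_n|e|_n-\langle\rho^*,e\rangle_n\big\}+\|\rho_*\|_2\,\big||e|_n-\nu'\sqrt\kappa\big|-o_p(1).$$
Both middle terms are nonnegative. For small $\delta$, any point with $P'\le L^*+\delta$ therefore satisfies
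$$|m-Sa'-(\nu'/\nu)(m^*-Sa)|_n=|e-(\nu'/\nu)\lambda\rho^*|_n\le O(\sqrt\delta)+o_p(1).$$

Since $L_n(m)\le P'$, such a point also has
$$E[\ell\{Sa'+(\nu'/\nu)(M-Sa)\}]\le L^*+O(\sqrt\delta)+o_p(1).$$
The left side is strictly convex in $(a',\nu')$, and it is stationary at $(a,\nu)$ by (5). Hence $(a',\nu')$ is close to $(a,\nu)$ and $|m-m^*|_n$ is small.

Fix $\epsilon>0$. Consider the closed subset of $\mathcal K$ on which either $(a',\nu')$ is at distance at least $\epsilon$ from $(a,\nu)$, or the empirical law of $(S_i,m_i)$ is at quadratic Wasserstein distance at least $\epsilon$ from the law of $(S,M)$. For some $\delta>0$, the minimum of $P'$ on this subset exceeds $L^*+\delta$ whp. The same then holds for $P$.

The constrained fit therefore converges in both senses. It is interior whp, so it is the MLE. Lemma 1 supplies the uniform integrability needed for the exponential term in the bound on $\phi$. ∎

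## Appendix C. Asymptotic Normality When $d/n\to\kappa$

Let $u=\hat\beta/\hat\nu$, $\xi=Xu$, and $b=\Theta^\top u$. Let $r_i=S_i\rho(m_i)$, $\hat r=r/\|r\|$, and $D=\operatorname{diag}(\ell''(m_i))$. The pair $(\hat a,\hat\nu)$ is also the logit fit on $\Xi=[1,\xi]$. Thus $r$, $D$, and the weights are functions of $\xi$ alone. Define
$$Q=D-D\Xi(\Xi^\top D\Xi)^{-1}\Xi^\top D.$$
Let the columns of $O$ be an orthonormal basis for $u^\perp$, and put $W=XO$. We condition throughout on the event that the MLE exists and $\hat\beta\ne0$, which holds whp.

**Lemma 4.** The direction $u$ is uniform on the sphere and independent of $\xi$. Given $(u,\xi)$, the columns of $W$ lie in $r^\perp$. Their density relative to iid standard normal vectors in $r^\perp$ is proportional to $\det(W^\top QW)$.

**Proof.** Write $X=\xi u^\top+WO^\top$. Suppose the logit fit on $[1,\xi]$ exists and has positive slope. It is the full MLE exactly when $W^\top r(\xi)=0$. Apart from rank-deficient matrices, the triples satisfying these conditions parameterize the conditioning event one-to-one.

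We compute the Jacobian. At a given point, write $du=O\,dt$ and choose the local basis so that $dO=-u\,dt^\top$. Then
$$dX\,u=d\xi-W\,dt,\qquad dX\,O=dW+\xi\,dt^\top.$$
Since $r^\top\xi=0$ and $W^\top r=0$, the component of $dX\,O$ along $\hat r$ is
$$(dX\,O)^\top\hat r=-W^\top dr/\|r\|.$$

The coordinates $dX\,u$, and the components of $dX\,O$ in $r^\perp$, contribute identity blocks. For the remaining block, set $dX\,u=0$, so that $d\xi=W\,dt$ and $r^\top d\xi=0$. Differentiating $\Xi^\top r=0$ gives $\Xi^\top dr=0$. Together with
$$dr=-D\{\hat\nu\,d\xi+\Xi\,(d\hat a,d\hat\nu)^\top\},$$
this yields $dr=-\hat\nu QW\,dt$.

The Jacobian is therefore $(\hat\nu/\|r\|)^{d-1}\det(W^\top QW)$. Multiplying it by the normal density, which is proportional to $\exp\{-(\|\xi\|^2+\|W\|_F^2)/2\}$, proves the lemma. ∎

**Lemma 5.** Let $G$ now be an $n\times k$ standard normal matrix, independent of all other variables. Given $(u,\xi)$, the total variation distance between the laws of $U$ and
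$$\tilde U=(I-\hat r\hat r^\top)G+\xi b^\top$$
tends to zero in probability.

**Proof.** We have $U=\xi b^\top+WO^\top\Theta$, and the Gram matrix of $O^\top\Theta$ is $I-bb^\top$. The law of $W$ is invariant to right rotations. Thus $WO^\top\Theta$ has the law of $W_1(I-bb^\top)^{1/2}$, where $W_1$ consists of the first $k$ columns of $W$.

Condition also on the other columns, $W_2$. By the Schur complement formula, the density factor for $W_1$ is proportional to
$$\det(W_1^\top Q_2W_1),\qquad Q_2=D^{1/2}\Pi D^{1/2},$$
where $\Pi$ projects onto the orthogonal complement of $D^{1/2}[1,\xi,W_2]$.

The rank of $\Pi$ is at least $n-d$. Hence $\operatorname{tr}Q_2$ is at least the sum of the $n-d$ smallest diagonal entries of $D$. By Lemma 3, this sum is at least $cn$ whp. Also, $\|Q_2\|\le1/4$.

Let $t_n=\operatorname{tr}\{(I-\hat r\hat r^\top)Q_2\}\ge cn-1/4$. Under the normal reference measure, moment bounds for quadratic forms give $W_1^\top Q_2W_1/t_n=I_k+O(n^{-1/2})$ in every fixed $L^s$ norm, uniformly in $W_2$. The normalized determinant thus tends to one in $L^1$, so the density factor can be dropped.

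Finally, $\|b\|^2=O_p(1/n)$. Dropping $(I-bb^\top)^{1/2}$ costs a Kullback-Leibler divergence of order $n\|b\|^4=o_p(1)$. ∎

**Result 2.** Under (A1)-(A3), if $d/n\to\kappa\in(0,\kappa_p)$, then (7) holds.

**Proof.** The errors are independent of $X$. By Lemma 5, we may replace $U_i$ in (A.1) by $G_i+\delta_i$, where
$$\delta_i=\xi_ib-\hat r_iG^\top\hat r,\qquad \sum_i\|\delta_i\|^2=O_p(1).$$
Note that $S_i\xi_i=(m_i-S_i\hat a)/\hat\nu$. Lemma 3 gives $\max_ic_i^2/n\xrightarrow{p}0$, $\max_i\hat r_i^2\xrightarrow{p}0$, $\overline{\psi_t^2}\xrightarrow{p}A_t$, and
$$n^{-1/2}\sum_ic_i\hat r_i\theta_{T_i}\xrightarrow{p}\theta_\alpha,\qquad
n^{-1}\sum_ic_i\xi_i\theta_{T_i}\xrightarrow{p}\sqrt\kappa\,\theta_\gamma.\tag{C.1}$$

*Smooth outcomes.* Suppose first that the $f_t$ have bounded first and second derivatives in their first argument. Gaussian integration by parts gives $E[\nabla f_t]=\theta_t$.

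Expand each term about $G_i$. The total second-order remainder is at most a constant times $n^{-1/2}\max_i|c_i|\sum_i\|\delta_i\|^2=o_p(1)$.

In the first-order term, we may replace $\nabla f_{T_i}(G_i,\varepsilon_i)$ by $\theta_{T_i}$. To see this, note that $\sqrt n\,b$ and $G^\top\hat r$ are $O_p(1)$. They multiply centered sums whose conditional variances are of order $n^{-2}\sum_ic_i^2\xi_i^2$ and $n^{-1}\sum_ic_i^2\hat r_i^2$. Both tend to zero.

By (C.1), the statistic in (A.1) is now
$$\sum_i\big\{n^{-1/2}c_i\bar f_{T_i}(G_i,\varepsilon_i)-\hat r_i\theta_\alpha^\top G_i\big\}+\sqrt d\,b^\top\theta_\gamma+o_p(1).$$
Given $(u,\xi)$, the summands are independent and centered. They satisfy Lindeberg's condition because their coefficients vanish uniformly. Their total variance tends to
$$\sum_tA_t\sigma_t^2-2\|\theta_\alpha\|^2+\|\theta_\alpha\|^2.$$
By Lemma 4, $\sqrt d\,b$ is independent of this sum and converges in distribution to $N(0,I_k)$. This proves (7) for smooth outcomes.

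*General outcomes.* Smooth functions of the above type are dense in $L^2$, and $V$ is continuous in $(f_1,f_0)$. It suffices to show that centered functions $h_t$ with $\|h_t\|_2\le\epsilon$ make a negligible contribution as $n\to\infty$ and then $\epsilon\to0$.

Given $(u,\xi)$, whp we can split the units into two sets $I$ with $\sum_{i\in I}\hat r_i^2\le2/3$. On either set, the density of $(\tilde U_i)_{i\in I}$ is at most $3^{k/2}$ times that of independent $N(\xi_ib,I_k)$ vectors. By Cauchy-Schwarz, any event $\mathcal A$ involving only these units satisfies
$$\Pr(\mathcal A\mid u,\xi)\le3^{k/2}\exp(\|\xi\|^2\|b\|^2/2)\,\Pr\nolimits_0(\mathcal A)^{1/2},$$
where $\Pr_0$ replaces $\tilde U_i$ by $G_i$.

The exponential factor is $O_p(1)$. Under $\Pr_0$, the sum $n^{-1/2}\sum_{i\in I}c_ih_{T_i}(G_i,\varepsilon_i)$ is centered, with variance at most $\epsilon^2n^{-1}\sum_ic_i^2$. Chebyshev's inequality completes the proof. ∎

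## Appendix D. Variance Comparisons and Variance Estimation

**Result 3.** For $w(m)=1+e^{-m}$, properties (i)-(iii) in Section 5.3 hold.

**Proof.** (i) We have
$$p_tA_t=1+\operatorname{Var}\{w(M)\mid T=t\}/E[w(M)\mid T=t]^2.$$
This exceeds one because $M$ is strictly increasing in $Z$. The rest follows from (9).

(ii) Put $D_*=\ell''(M)$. Then $\partial M/\partial Z=\nu/(1+\lambda D_*)$. Integration by parts in the last equation of (5) gives
$$\kappa=E[\lambda D_*/(1+\lambda D_*)].$$

As $\kappa\downarrow0$, $a$ and $\nu$ remain bounded by Lemma 2, and $\|\lambda\rho_*\|_2=\nu\sqrt\kappa\to0$. Thus $M$ is bounded in $L^2$, and $\|\rho_*\|_2$ and $E[D_*]$ are bounded away from zero. It follows that $\lambda=O(\kappa)$ and $\nu^2=O(\kappa)$. The first equation in (5) then gives $a\to\log(p/q)$. Both $E[D_*]$ and $E[\rho_*^2]$ tend to $pq$, so
$$\lambda\sim\nu^2\sim\kappa/(pq).$$

Given $T=t$, the derivative of $w(M)$ in $Z$ is $-\nu e^{-M}/(1+\lambda D_*)$. Since $e^{-M}\le e^{|a|-\nu Z}$, dominated convergence yields
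$$p_tA_t-1\sim\nu^2(1-p_t)^2,\qquad E[\Psi_tZ]\sim-\nu(1-p_t),\qquad \alpha_t\to(1-p_t)/\sqrt{pq}.$$
By (6), $\gamma_t\to0$. Hence $V$ tends to the variance in (3), $B\to0$, and $A-1\sim\kappa(q^2/p+p^2/q)$. This proves (10).

(iii) Put $\omega=\lambda/\nu$ and $v=\omega\rho_*$. By (5), $\|v\|_2^2=\kappa$ and $E[v(Z+St_0)]=-\kappa$. Since $v\ge0$, we get $E[vv_0]\ge\kappa$. Therefore
$$\|v-v_0\|_2^2\le\kappa_p-\kappa.\tag{D.1}$$

Let $\kappa\uparrow\kappa_p$. Because $v\le\omega$ and $v_0$ is unbounded, $\omega\to\infty$. Then $\rho_*=v/\omega\to0$ and $M\to\infty$ in probability. By (B.1), $\|M\|_2\le C(1+\nu)$. Thus $\nu\to\infty$ and $|a|\le C\nu$.

We next show that $\omega$ grows much more slowly than $\nu$. By (D.1), the event $1\le v\le2$ has probability bounded away from zero. On this event $M\ge1$ for large $\omega$, so $E[M_+\rho_*]\ge c/\omega$. On the event $M<0$ we have $\rho_*>1/2$, so (4) gives $M_-\le\nu(Z+\omega/2-C)_-$. Using $E[M\rho_*]=0$,
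$$c/\omega\le E[M_-\rho_*]\le\nu\exp\{-(\omega/2-C)^2/2\}.$$
Hence $\omega^2=O(\log\nu)$, and $\lambda+|a|=o(\nu^2)$.

By (4), $e^{-|a|-\lambda-\nu Z}\le e^{-M}\le e^{|a|-\nu Z}$. Consequently,
$$A_t\ge\frac{\exp(2\nu^2-2|a|-2\lambda)}{\{1+\exp(|a|+\nu^2/2)\}^2}=\exp\{(1-o(1))\nu^2\}.$$
In contrast, $\alpha_t^2\le1/E[\rho_*^2]=\omega^2/\kappa$. Since $\|\theta_t\|\le\sigma_t$,
$$V\ge\sum_t(A_t-2\omega^2/\kappa)\sigma_t^2.$$
Both coefficients diverge, and neither depends on the outcomes. ∎

**Result 4.** Under the conditions of Result 2, the estimator in (11) satisfies $\hat V\xrightarrow{p}V$.

**Proof.** Lemma 3 gives the consistency of $\hat A_t$ and $\hat\alpha_t$. By (4)-(5), $E[SM]=a$ and
$$\operatorname{Var}(SM)=\nu^2+2\nu\lambda E[Z\rho_*]+\lambda^2E[\rho_*^2]=\nu^2(1-\kappa).$$
Since $\hat\eta_i=S_im_i$, Lemma 3 also gives the consistency of $\hat\gamma_t$. The sample variances $\hat\sigma_t^2$ are consistent by the law of large numbers.

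Write $H=H_U+H'$, where $H_U$ projects onto $[1,U]$. The law of large numbers gives $y_t^\top H_Uy_{t'}/n\xrightarrow{p}\theta_t^\top\theta_{t'}$. Given $(U,\varepsilon)$, the matrix $H'$ is a uniformly random projection of rank $d-k$ in the orthogonal complement of $[1,U]$. Thus
$$y_t^\top H'y_{t'}/n=\kappa\,y_t^\top(I-H_U)y_{t'}/n+o_p(1).$$
The last factor in (11) therefore converges to $\theta_t^\top\theta_{t'}$, which proves the result. ∎
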